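# Representation varieties of knots and 3-manifolds span the Grothendieck ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the span of the values taken in dimension three by the Topological Quantum Field Theory of González-Prieto, Logares and Muñoz. For $G=\mathrm{SL}_2$ or $\mathrm{PGL}_2$, once $[G]$ is inverted, the class of every variety defined over $\mathbb Q$ is a linear combination of classes of representation varieties of knots, and also of homology spheres. For $\mathrm{PGL}_2$, we describe the module spanned by the 3-manifolds bounding a given surface by one condition in group homology. For every non-abelian connected reductive group, we prove the corresponding universality of closed 3-manifolds for point counts and Deligne–Hodge polynomials.

## 1. Introduction

Given a compact connected manifold $M$ and a complex linear algebraic group $G$, write $\mathfrak X_G(M)=\operatorname{Hom}(\pi_1M,G)$. González-Prieto, Logares and Muñoz [GLM] showed that the virtual Hodge structure of this variety is computed, in every dimension, by a lax monoidal Topological Quantum Field Theory (TQFT). The construction was lifted to the Grothendieck ring of varieties in [GP]. Two basic questions about such a theory are which values it takes, and which part of each state space is reached by bordisms.

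For surfaces, the known answers are very constrained. The Deligne–Hodge polynomials found in [HRV] and [MM] depend only on $uv$. In [GLM, §5.3], the submodule $W_G$ spanned by the surfaces bounding a circle is singled out and conjectured to be finitely generated.

In dimension three, computations have proceeded family by family. Torus knots give polynomials in the class of the affine line in low rank [MP], [GM], and a TQFT for torus links appears in [AC]. On the other hand, character varieties of knots contain curves of arbitrarily large genus [MPL] and components of higher dimension [CPY].

In this paper we treat all 3-manifolds at once. Put $q=[\mathbb A^1]$ and
$$R=\mathbb Z[q,(q^3-q)^{-1}],$$
so that only $[\mathrm{SL}_2]=[\mathrm{PGL}_2]$ has been inverted. For a knot $K\subset S^3$, let $\mathfrak X_G(K)$ be the representation variety of its exterior. Representation varieties in these two groups are defined over $\mathbb Q$, and this turns out to be the only constraint on their span.

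**Theorem A.** *Let $G=\mathrm{SL}_2$ or $\mathrm{PGL}_2$. For every variety $X$ over $\mathbb Q$ there are knots $K_1,\dots,K_r\subset S^3$ and $f_1,\dots,f_r\in R$ such that*
$$[X_{\mathbb C}]=\sum_i f_i\,[\mathfrak X_G(K_i)]\qquad\text{in }K(\mathrm{Var}_{\mathbb C})\otimes_{\mathbb Z[q]}R.$$
*The same holds with integral homology 3-spheres in place of knots.*

In particular, every simple Hodge structure in the cohomology of a smooth projective variety over $\overline{\mathbb Q}$ occurs, up to Tate twist, in the representation variety of a knot.

Next, let $\Sigma$ be a closed connected oriented surface. The three-dimensional analogue of $W_G$ is the $R$-module $W_G(\Sigma)$ spanned by the relative classes $[\mathfrak X_G(M)\to\mathfrak X_G(\Sigma)]$, where $M$ is compact, connected and oriented with $\partial M=\Sigma$.

Call a morphism of $\mathbb Q$-varieties $Y\to\mathfrak X_G(\Sigma)$, $y\mapsto\rho_y$, a *null family* if
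$$(\rho_y)_*[\Sigma]=0\quad\text{in }H_2\big(G(\kappa(y)),\mathbb Z\big)$$
for every point $y$ of the scheme $Y$. Here $\kappa(y)$ is the residue field, and $G(\kappa(y))$ is regarded as a discrete group. The *saturation* of the family is the map $G\times Y\to\mathfrak X_G(\Sigma)$, $(g,y)\mapsto g\rho_yg^{-1}$.

**Theorem B.** *For $G=\mathrm{PGL}_2$, the module $W_G(\Sigma)$ is the $R$-span of the saturations of null families.*

For groups of higher rank we obtain a statement about point counts.

**Theorem C.** *Let $G$ be a non-abelian connected reductive group, with its split form over $\mathbb Z$. For every separated scheme $X$ of finite type over $\mathbb Z$ there are closed connected orientable 3-manifolds $M_1,\dots,M_r$, rational functions $f_1,\dots,f_r$ over $\mathbb Q$ and an integer $N\geq1$ such that*
$$|X(\mathbb F_q)|=\sum_i f_i(q)\,\big|\operatorname{Hom}(\pi_1M_i,G(\mathbb F_q))\big|$$
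*for all prime powers $q\equiv1\pmod N$. Moreover, the Deligne–Hodge polynomials satisfy $e(X_{\mathbb C})=\sum_i f_i(uv)\,e(\mathfrak X_G(M_i))$.*

The model for these statements is the theorem of Belkale and Brosnan [BB] on graph hypersurfaces. The closest earlier result on 3-manifolds is due to Kapovich and Millson [KM]. They realize a neighbourhood of any rational point of an affine $\mathbb Q$-scheme, multiplied by a power of the group, as an *open subscheme* of the representation scheme of a closed 3-manifold. This leaves the remaining representations uncontrolled, so it does not determine a virtual class. Rapinchuk [Ra] controls entire character varieties, but for abstract groups and in a rank depending on the variety. Our Lemmas 4.1 and 5.2 follow his idea of recovering a ring from a group of elementary matrices. For a fixed finite simple group, a complexity-theoretic counterpart is proved in [KS].

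The main new ingredient is a way of imposing an arbitrary relation on the fundamental group by a *linear combination* of operations on 3-manifolds, in which all unwanted representations cancel. Section 2 sets up the gluing formalism. In Section 3 we obtain such a combination from the trefoil and its mirror image, and in Section 4 we deduce Theorems A and B. In Section 5 the trefoil is replaced by products of surfaces with a circle, from which we extract the Steinberg character and prove Theorem C. Section 6 gives the consequences for Hodge structures.

## 2. Virtual classes and gluing

### 2.1. Grothendieck rings

A variety is a reduced separated scheme of finite type over a field. For a complex variety $S$, put
$$\mathcal K(S)=K(\mathrm{Var}/S)\otimes_{\mathbb Z[q]}R.$$
This is a ring under the fibre product, and a morphism $f$ induces a pullback $f^*$ and a pushforward $f_!$. We write $1_Y$ for the class of a constructible subset $Y\subseteq S$. An identity in $\mathcal K(S)$ can be checked on the pieces of a finite stratification of $S$.

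We will often use that a morphism of varieties over $\mathbb Q$ or $\mathbb C$ which is bijective on complex points is a piecewise isomorphism over the same field. This follows from Noetherian induction, since a generically injective dominant morphism of integral varieties is birational in characteristic zero.

All our 3-manifolds are compact, connected and orientable. When $\partial M$ is empty or connected, set
$$\mathcal Z(M)=[\mathfrak X_G(M)\to\mathfrak X_G(\partial M)]\in\mathcal K(\mathfrak X_G(\partial M)).$$
The Hodge realization $[f\colon Y\to S]\mapsto f_!\underline{\mathbb Q}_Y$ sends this class to the value on the unit of the TQFT of [GLM], applied to $M$ with one base point.

### 2.2. Blocks and their states

A *block* is a 3-manifold $E$ whose boundary is a torus, together with an ordered basis $(\mathsf a,\mathsf b)$ of $\pi_1(\partial E)$. Its *state* is
$$\psi_E=\big[\mathfrak X_G(E)\to G^2,\ \rho\mapsto(\rho(\mathsf a),\rho(\mathsf b))\big]\in\mathcal K(G^2).$$
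A knot exterior is a block, with $\mathsf a$ a meridian and $\mathsf b$ a null-homologous longitude.

Two blocks can be glued along annular neighbourhoods of their curves $\mathsf a$. The result is a block $E*E'$ with basis $(\mathsf a,\mathsf b\mathsf b')$. For knot exteriors this operation is the connected sum of knots. By van Kampen's theorem $\psi_{E*E'}=\psi_E*\psi_{E'}$, where
$$[Y\xrightarrow{(x,y)}G^2]*[Y'\xrightarrow{(x',y')}G^2]=[Y\times_{x,G,x'}Y'\xrightarrow{(x,\,yy')}G^2].$$
The unit of this product is the state $\delta$ of the unknot, namely the class of $x\mapsto(x,1)$. For $c\in\mathcal K(G)$, let $c\,\delta$ be the pushforward of $c$ along this map. Then $(c\,\delta)*(c'\delta)=cc'\,\delta$.

Now let $\eta$ be a framed link with $n$ components in the interior of $M$. Let $M_\eta$ be its exterior, with meridians $\mu_i$ and longitudes $\lambda_i$ joined to the base point by arcs. Given blocks $E_1,\dots,E_n$, form $M_\eta(E_1,\dots,E_n)$ by gluing $E_i$ so that $\mathsf a=\lambda_i$ and $\mathsf b=\mu_i$. Again by van Kampen's theorem,
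$$\mathcal Z\big(M_\eta(E_1,\dots,E_n)\big)=\mathrm{res}_!\prod_{i=1}^n(\lambda_i,\mu_i)^*\psi_{E_i}.\tag{1}$$
Here $(\lambda_i,\mu_i)\colon\mathfrak X_G(M_\eta)\to G^2$ is evaluation and $\mathrm{res}$ is restriction to $\partial M$.

The right-hand side of (1) is multilinear in the states. Hence, when linear combinations of states are inserted in it, the outcome is a linear combination of classes of 3-manifolds.

## 3. Imposing equations by satellite operations

In this section $G$ is $\mathrm{SL}_2$ or $\mathrm{PGL}_2$, with centre $Z_G$. We put $\tau(x)=\operatorname{tr}(x)^2/\det x$.

### 3.1. The trefoil

The group of the trefoil $T$ is $\langle s,t\mid s^2=t^3\rangle$, with meridian $\mathsf a=t^{-1}s$ and longitude $\mathsf b=s^2\mathsf a^{-6}$. The mirror image $\overline T$ has the same exterior, with basis $(\mathsf a,\mathsf b^{-1})$. The abelian representations contribute $\delta$ to both states.

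Consider a non-abelian representation in $\mathrm{SL}_2$. The image of $s^2$ is central, because non-central elements have abelian centralizers. It cannot be $1$, since then $s\mapsto\pm1$. Thus $s^2$ and $t^3$ map to $-1$, while $s$ and $t$ have non-central images. Their traces are therefore $0$ and $1$.

Every $\mathrm{PGL}_2$-representation of a knot group has exactly two lifts to $\mathrm{SL}_2$, one for each lift of the image of the meridian. It is abelian if and only if its lifts are. So, for both groups, the non-abelian representations are parametrized bijectively by
$$V=\{(x,t)\in G\times\mathrm{SL}_2:\ \operatorname{tr}t=1,\ \operatorname{tr}(tx)=0,\ xtx^{-1}\neq t\},$$
where $x$ is the image of the meridian. On $V$, the longitude of $T$ maps to $-x^{-6}$ and that of $\overline T$ maps to $-x^{6}$. These cancel in the product $*$. Writing $c=[V\to G]$, we obtain
$$\psi_{T\#\overline T}-\psi_T-\psi_{\overline T}+\delta=(\psi_T-\delta)*(\psi_{\overline T}-\delta)=c^2\,\delta.\tag{2}$$

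**Lemma 3.1.** *Let*
$$\Pi=\prod_{a\in\{q-1,\,q,\,q+1\}}\Big(1-\frac{c^2}{a^2}\Big)\in\mathcal K(G).$$
*Then $\Pi\,\delta$ is an $R$-linear combination of states of knots. Moreover $\Pi\cdot\mathrm{sq}^*\Pi=1_{Z_G}$, where $\mathrm{sq}(x)=x^2$.*

*Proof.* The span of the states of knots contains $\delta$ and is closed under $*$. So the first claim follows from (2).

Let $\omega=e^{\pi i/3}$. A matrix $t\in\mathrm{SL}_2$ of trace $1$ has an eigenline $\ell=\ker(t-\omega)$. In a basis whose first vector spans $\ell$, write
$$t=\begin{pmatrix}\omega&z\\0&\omega^{-1}\end{pmatrix},\qquad x=(x_{ij}),\qquad \operatorname{tr}(tx)=\omega x_{11}+z\,x_{21}+\omega^{-1}x_{22}.$$
If $x\ell\ne\ell$, then $x_{21}\neq0$. Exactly one $z$ makes the trace vanish, and the resulting $t$ does not commute with $x$. If $x\ell=\ell$, vanishing of the trace forces $x_{22}=-\omega^2x_{11}$, and hence $\tau(x)=3$.

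Therefore, over $\{\tau\neq3\}$, the map $(x,t)\mapsto(x,\ell)$ is a bijection from $V$ onto $\{(x,\ell):x\ell\ne\ell\}$. On this open set we have
$$c=q+1-\varphi,\qquad \varphi=\big[\{(x,\ell):x\ell=\ell\}\to G\big].$$
There are three strata to consider.

- On $Z_G$, we have $c=0$.
- On $\{\tau=4\}\setminus Z_G$, there is a single fixed line, so $c=q$.
- On $\{\tau\ne3,4\}$, the fixed lines form an étale double cover. Thus $\varphi^2=2\varphi$, that is, $(c-q-1)(c-q+1)=0$.

It follows that $\Pi=1$ on $Z_G$ and $\Pi=0$ on $\{\tau\ne3\}\setminus Z_G$. Finally, $\tau(x)=3$ implies $\tau(x^2)=1$, so $\mathrm{sq}^*\Pi$ vanishes on $\{\tau=3\}$. ∎

### 3.2. Definable subsets

Call a subset of $\mathfrak X_G(M)$ *definable* if it is a finite Boolean combination of sets $\{\rho:\rho(\gamma)\in Z_G\}$ with $\gamma\in\pi_1M$.

**Proposition 3.2.** *Let $\partial M$ be empty or connected, and let $D\subseteq\mathfrak X_G(M)$ be definable. Then $[D\to\mathfrak X_G(\partial M)]$ is an $R$-linear combination of classes $\mathcal Z(M')$ with $\partial M'=\partial M$. If $M$ is a homology sphere, or a knot exterior, then all the $M'$ can be chosen of the same kind.*

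*Proof.* By inclusion–exclusion, we may assume that $D=\{\rho:\rho(\gamma_1),\dots,\rho(\gamma_n)\in Z_G\}$. Choose a framed link $\eta$ with $2n$ components whose longitudes represent $\gamma_1,\gamma_1^2,\dots,\gamma_n,\gamma_n^2$ in $\pi_1M$. Insert $\Pi\,\delta$ in every slot of (1).

The product in (1) is then supported on the locus where all meridians map to $1$, which is $\mathfrak X_G(M)$. There it equals
$$\prod_i\gamma_i^*(\Pi\cdot\mathrm{sq}^*\Pi)=1_D.$$
By Lemma 3.1 and multilinearity, the class of $D$ is a combination of classes $\mathcal Z(M')$, where $M'=M_\eta(E_1,\dots,E_{2n})$ and the $E_i$ are knot exteriors.

Each $E_i$ has the homology of a solid torus, with $\mathsf b=\mu_i$ null-homologous. Hence $H_1(M')=H_1(M)$, which settles the case of homology spheres.

Suppose that $M$ is the exterior of $K\subset S^3$. Changing crossings between strands of $\eta$ does not alter their homotopy classes in $M$. We may therefore assume that $\eta$ is an unlink in $S^3$, and give it the zero framing. The exterior of one component is then a solid torus in which $\lambda_i$ bounds a disc. Gluing it to $E_i$ fills $E_i$ along its meridian and gives $S^3$. Since the components lie in disjoint balls, the whole operation turns $S^3$ into a connected sum of 3-spheres. Thus $M'$ is again a knot exterior. ∎

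*Remark 3.3.* Each operation $M\mapsto M'$ is a satellite construction, known as infection (see [COT]). A single infection keeps all the old representations and in general adds new ones. It is the signed sum that cuts the representation variety down.

## 4. The TQFT in dimension three for groups of rank one

### 4.1. Groups that determine a variety

We use the matrices
$$u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad d(a)=\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad u=u(1).$$
Let $A$ be a $\mathbb Q$-domain generated by units $a_1=4,a_2,\dots,a_n$ and their inverses. Put $Y=\operatorname{Spec}A$ and
$$\Gamma=\Gamma(a_1,\dots,a_n)=\langle u,w,d(a_1),\dots,d(a_n)\rangle\subseteq\mathrm{PGL}_2(A).$$
Each $y\in Y(\mathbb C)$ gives a representation $\mathrm{ev}_y$ of $\Gamma$.

**Lemma 4.1.** *The map $(g,y)\mapsto g\,\mathrm{ev}_y\,g^{-1}$ is a bijection*
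$$\mathrm{PGL}_2(\mathbb C)\times Y(\mathbb C)\longrightarrow\{\rho\in\operatorname{Hom}(\Gamma,\mathrm{PGL}_2(\mathbb C)):\rho(u^{15})\ne1\}.$$

*Proof.* Let $\rho(u^{15})\ne1$. The element $\rho(u)$ is conjugate to its fourth power. If it were semisimple with eigenvalue ratio $\kappa$, then $\kappa^4=\kappa^{\pm1}$, so $\kappa^{15}=1$. Hence it is a non-trivial unipotent element, and we may conjugate so that $\rho(u)=u$.

Now $\rho(d(4))$ conjugates $u$ to $u^4$, so it is a Möbius map $z\mapsto4z+b$. A unique translation conjugates it to $d(4)$. Thus there is a unique $g$ such that $g^{-1}\rho g$ fixes $u$ and $d(4)$. Replace $\rho$ by this conjugate.

Each $\rho(d(a_i))$ commutes with $d(4)$, so it equals $d(\hat a_i)$ for some $\hat a_i\in\mathbb C^*$. For a Laurent polynomial $F=\sum n_IT^I$ with integer coefficients, we have
$$u(F(a))=\prod_I d(a^I)\,u^{n_I}\,d(a^I)^{-1}.\tag{3}$$
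Hence $\rho(u(F(a)))=u(F(\hat a))$, and $F(a)=0$ implies $F(\hat a)=0$. So $a_i\mapsto\hat a_i$ defines a point $y\in Y(\mathbb C)$, uniquely determined by $\rho$.

Finally, $\rho(w)$ conjugates $d(4)$ to its inverse, so it has the form $z\mapsto\beta/z$. The relation $(wu)^3=1$ gives $1=\tau(\rho(w)u)=-1/\beta$. Therefore $\rho(w)=w$ and $\rho=\mathrm{ev}_y$. ∎

If $\pi_1M\to\Gamma$ is surjective, the set in Lemma 4.1 is a definable subset of $\mathfrak X_{\mathrm{PGL}_2}(M)$. Indeed, by Noetherianity, finitely many elements of the kernel suffice to cut out $\operatorname{Hom}(\Gamma,\mathrm{PGL}_2(\mathbb C))$. The preimage of this set in $\mathfrak X_{\mathrm{SL}_2}(M)$ is definable as well.

### 4.2. Knots and homology spheres

By Noetherian induction, to prove Theorem A it suffices to treat one dense open subset $Y$ of each integral $\mathbb Q$-variety $X$.

Choose an affine open subset of $X$, and generators $x_j\ne\pm1$ of its coordinate ring. Invert all the $x_j\pm1$, obtaining $Y=\operatorname{Spec}A$. Let $b_1=2,\ b_2=3,\ b_3,\dots,b_n$ be the list consisting of $2$, $3$ and the elements $x_j\pm1$. Since $4x_j=(x_j+1)^2-(x_j-1)^2$, we have
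$$B:=\mathbb Z[b_1^{\pm2},\dots,b_n^{\pm2}]\ni b_i^{\pm1},\qquad B\otimes\mathbb Q=A.\tag{4}$$

Take $\Gamma=\Gamma(b_1^2,\dots,b_n^2)$. By (3), the normal closure of $u$ contains $u(B)$. It thus contains, for each unit $b$ of $B$, the element
$$w(b)=u(b)\cdot w\,u(b^{-1})\,w^{-1}\cdot u(b)=\begin{pmatrix}0&b\\-b^{-1}&0\end{pmatrix}.\tag{5}$$
As $w=w(-1)$ and $d(b^2)=w(b)w(-1)$ in $\mathrm{PGL}_2$, the element $u$ normally generates $\Gamma$. Moreover, $u$ is conjugate to both $u^4$ and $u^9$, so $\Gamma$ is perfect.

*Homology spheres.* Choose a surjection $F_k\to\Gamma$ from the free group on $g_1,\dots,g_k$. Since $\Gamma$ is perfect, its kernel contains elements $r_i\in g_i[F_k,F_k]$. Represent them by a framed link $\eta$ in $M_0=\#^k(S^1\times S^2)$, and let $M$ be the result of surgery on $\eta$. The surjection $\pi_1((M_0)_\eta)\to\Gamma$ kills the longitudes, so it factors through $\pi_1M$.

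The components of $\eta$ form a basis of $H_1(M_0)$. By Poincaré duality, their meridians are null-homologous in the exterior. Hence the longitudes generate the first homology of the exterior, and $M$ is a homology sphere.

For a homology sphere, $\mathfrak X_{\mathrm{SL}_2}(M)\to\mathfrak X_{\mathrm{PGL}_2}(M)$ is bijective. For both groups, Lemma 4.1 thus gives a definable subset of class $(q^3-q)[Y]$. By Proposition 3.2, $[Y]$ lies in the span of homology spheres.

*Knots.* We use the theorem of González-Acuña [GA] and Johnson [Jo]: if a finitely generated group is normally generated by an element $\mu$, then it is a quotient of a knot group by a map sending a meridian to $\mu$. Apply it to $(\Gamma,u)$. For $\mathrm{PGL}_2$ we again get a definable subset of class $(q^3-q)[Y]$, and we conclude by Proposition 3.2.

For $\mathrm{SL}_2$, the two lifts of the meridian are $\pm gug^{-1}$, so we only get $2(q^3-q)[Y]$. To remove the factor $2$, let $a$ be a new variable and consider
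$$\Gamma'=\Gamma\big(b_1^2,\dots,b_n^2,(a-1)^2,a\big)\subseteq\mathrm{PGL}_2\big(A[a^{\pm1},(a-1)^{-1}]\big).$$
By (3), this group contains $u((a-1)^{-1})$, and the commutator of $d(a)$ with this element is $u$. By (3) and (5), it follows that $d(a)$ normally generates $\Gamma'$.

Apply the theorem to $(\Gamma',d(a))$. A lift of the meridian is now a choice of $\sqrt a\in\mathbb A^1\setminus\{0,1,-1\}$, so we obtain a definable subset of class $(q-3)(q^3-q)[Y]$. Adding the two classes shows that $(q-1)(q^3-q)[Y]$ lies in the span of knots. The coefficient is a unit of $R$, and Theorem A is proved. ∎

### 4.3. The 3-manifolds bounding a surface

Let $G=\mathrm{PGL}_2$. If $\partial M=\Sigma$, then $\mathfrak X_G(M)\to\mathfrak X_G(\Sigma)$ is a null family, because $[\Sigma]$ vanishes in $H_2(M)$. The change of variables $(g,\rho)\mapsto(g,g\rho g^{-1})$ shows that its saturation has class $(q^3-q)\mathcal Z(M)$. This gives one inclusion in Theorem B.

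For the other, let $Y\to\mathfrak X_G(\Sigma)$ be a null family. Its restrictions to subvarieties are null. By Noetherian induction, we may assume that $Y$ is integral and replace it by a dense open subset. Let $k$ be its function field, and let $\rho\colon\pi_1\Sigma\to G(k)$ be the generic representation.

The group $G(k)$ is generated by $u$, $w$ and $d(k^*)$, so it is the directed union of its subgroups $\Gamma(a_1,\dots,a_n)$. Homology commutes with directed unions. We can therefore choose such a subgroup $\Gamma$ with
$$\rho(\pi_1\Sigma)\subseteq\Gamma,\qquad \rho_*[\Sigma]=0\in H_2(\Gamma,\mathbb Z).$$
Take an affine open subset of $Y$ on which the $a_i$ are units, and add non-zero generators of its coordinate ring to the list of the $a_i$. After shrinking $Y$, we then have $Y=\operatorname{Spec}\mathbb Q[a_1^{\pm1},\dots,a_n^{\pm1}]$.

The oriented bordism group $\Omega_2(B\Gamma)$ equals $H_2(\Gamma,\mathbb Z)$. Hence $\rho$ extends to a homomorphism $\pi_1M\to\Gamma$ for some connected oriented $M$ with $\partial M=\Sigma$. Connected sums with $S^1\times S^2$ make this homomorphism surjective. By Lemma 4.1, $G\times Y$ maps bijectively onto a definable subset of $\mathfrak X_G(M)$, and the composite map to $\mathfrak X_G(\Sigma)$ is the saturation of $Y$. By Proposition 3.2, its class lies in $W_G(\Sigma)$. This proves Theorem B. ∎

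*Remark 4.2.* For a torus with holonomies $d(a)$ and $d(b)$, the adjoint representation sends $\rho_*[\Sigma]$ to $\pm2\{a,b\}\in K_2(k)$. The null condition thus contains the well-known $K_2$ constraint on the $A$-polynomial [CCGLS].

## 5. Arbitrary reductive groups

In this section $q$ is a power of a prime $p$. A statement holds for *admissible* $q$ if there is an $N$ such that it holds for all $q\equiv1\pmod N$. In particular, we may assume that $p$ is large. The *codegree* of an irreducible character $\chi$ of a finite group $\mathsf S$ will mean the integer $|\mathsf S|/\chi(1)$.

### 5.1. Character degrees in families

We will need the characters of centralizers, which are not reductive in general. The following lemma combines standard Clifford theory with the orbit method. By a *family of groups* we mean a constructible subset of $\mathrm{GL}_n\times\mathcal T$, with $\mathcal T$ of finite type over $\mathbb Z$, whose geometric fibres are closed subgroups.

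**Lemma 5.1.** *For every family of groups there is a finite set $\mathcal P$ of rational functions over $\mathbb Q$ with the following property. If $p$ is large and $S$ is the fibre over a point of $\mathcal T(\mathbb F_q)$, then every codegree of $S(\mathbb F_q)$ equals $f(q)$ for some $f\in\mathcal P$.*

*Proof.* We use induction on the maximal dimension of a fibre. By Noetherian induction, and after discarding finitely many primes, we may assume that $\mathcal T$ is integral with generic point of characteristic zero, and we may shrink it. Spreading out from the generic fibre, we can arrange that the number of components of $S$ is bounded, that the unipotent radicals $U\subseteq S$ form a smooth group scheme, and that $\exp\colon\mathfrak u=\operatorname{Lie}U\to U$ is an isomorphism. Sans serif letters will denote groups of $\mathbb F_q$-points.

By the orbit method [Ka], [BS], the irreducible characters of $\mathsf U$ correspond equivariantly to the $\mathsf U$-orbits in $\mathfrak u^*(\mathbb F_q)$. The degree is the square root of the size of the orbit. The stabilizer of a functional $\xi$ is the exponential of the radical of the alternating form $\xi([\,\cdot,\cdot\,])$, so it is connected and has even codimension. Hence the corresponding character $\theta$ has degree a power of $q$. By Lang's theorem, its inertia group in $\mathsf S$ is $S'(\mathbb F_q)$, where $S'=U\cdot\operatorname{Stab}_S(\xi)$.

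An irreducible character of $\mathsf S$ lying over $\theta$ is induced from an irreducible character $\chi'$ of $\mathsf S'$, with the same codegree. By Chevalley's theorem, the groups $S'$ with $\dim S'<\dim S$ form a family, to which the inductive hypothesis applies. So assume that $\dim S'=\dim S$. Then $L=S'/U$ is reductive, with boundedly many components.

We claim that $\theta$ extends to $\mathsf S'$. The obstruction lies in $H^2(\mathsf L,\mathbb C^*)$, and its order is a power of $p$ because $\mathsf U$ is a $p$-group [Is, 8.16, 11.7]. Let $\widetilde L$ be the simply connected cover of the derived group of $L^\circ$. The map $\widetilde{\mathsf L}\to\mathsf L$ has kernel of order prime to $p$ and image of index prime to $p$. It therefore induces an injection on the $p$-part of $H^2$. For $p\ge5$, the group $\widetilde{\mathsf L}$ is a product of perfect groups with trivial Schur multiplier [St]. This proves the claim.

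By Gallagher's theorem [Is, 6.17], the codegree of $\chi'$ is $|\mathsf U|/\theta(1)$, a bounded power of $q$, times a codegree of $\mathsf L$. By Clifford theory, the latter is a codegree of $L^\circ(\mathbb F_q)$ times one of finitely many rational numbers. Finally, the orders and character degrees of finite connected reductive groups of bounded dimension are values at $q$ of finitely many polynomials [Lu], [GeM, §2.3]. ∎

### 5.2. The Steinberg state

Let $G$ be as in Theorem C. Let $\widetilde G$ be the simply connected cover of its derived group, and put $H=G/Z_G$. Write $\mathsf G=G(\mathbb F_q)$ and $\mathsf Z=Z_G(\mathbb F_q)$, and let $\mathsf G^+\subseteq\mathsf G$ be the image of $\widetilde G(\mathbb F_q)$. For admissible $q$, both $|\mathsf Z|$ and the index $[\mathsf G:\mathsf G^+]$ are polynomials in $q$.

The state of a block now means the function $\psi_E(x,y)$ counting the homomorphisms $\pi_1E\to\mathsf G$ with $(\mathsf a,\mathsf b)\mapsto(x,y)$. The product $*$ becomes convolution in $y$, and (1) holds for these counts. Let $\mathcal S$ be the span of the states, with rational functions of $q$ as coefficients. We identify two elements of $\mathcal S$ if they agree for admissible $q$. The space $\mathcal S$ is closed under $*$.

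Let $\Sigma_{g,1}$ be the surface of genus $g$ with one boundary circle. Consider the block $E_g=\Sigma_{g,1}\times S^1$, with $\mathsf a=\partial\Sigma_{g,1}$ and $\mathsf b$ the circle factor. Its state vanishes unless $x$ lies in the centralizer $\mathsf C(y)\subseteq\mathsf G$. In that case, Frobenius' formula gives
$$\psi_{E_g}(x,y)=\sum_{\chi\in\operatorname{Irr}\mathsf C(y)}\Big(\frac{|\mathsf C(y)|}{\chi(1)}\Big)^{2g-1}\chi(x).$$

Write $|\mathsf G|=q^\nu s(q)$, where $\nu$ is the number of positive roots. Then $s(q)$ is the codegree of the Steinberg character $\mathrm{St}$. Apply Lemma 5.1 to the family of centralizers in $G$. We may assume that $s\in\mathcal P$ and that all members of $\mathcal P$ are positive for large $q$.

Choose a polynomial $Q=\sum_g Q_gT^g$, with rational functions as coefficients, such that $Q(s^2)=s$ and $Q(f^2)=0$ for all other $f\in\mathcal P$. For large $q$, we get
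$$\sum_gQ_g(q)\,\psi_{E_g}(x,y)=\sum_{\substack{\chi\in\operatorname{Irr}\mathsf C(y)\\ |\mathsf C(y)|/\chi(1)=s(q)}}\chi(x).\tag{6}$$

Suppose first that $y$ is not central. Then $C_G(y)$ contains no Borel subgroup of $G$, so its own Borel subgroups have dimension less than $\deg s$. The order formula for its reductive quotient shows that the prime-to-$p$ part of $|\mathsf C(y)|$ is $O(q^{\deg s-1})$, uniformly in $y$. Thus $s(q)$ does not divide $|\mathsf C(y)|$ for large $q$, and (6) vanishes.

If $y$ is central, the sum runs over the characters of $\mathsf G$ of degree $q^\nu$. The constituents of their restrictions to $\mathsf G^+$ have $p$-defect zero. The Steinberg character is the only such character of $\widetilde G(\mathbb F_q)$ [Hu]. By Gallagher's theorem, the characters in the sum are therefore the twists of $\mathrm{St}$ by the characters of the abelian group $\mathsf G/\mathsf G^+$, and these twists are distinct. Dividing (6) by $[\mathsf G:\mathsf G^+]$, we find
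$$\mathrm{St}(x)\,1_{\mathsf G^+}(x)\,1_{\mathsf Z}(y)\in\mathcal S.$$

The $j$-th power of this function under $*$ is $|\mathsf Z|^{j-1}\mathrm{St}(x)^j1_{\mathsf G^+}(x)1_{\mathsf Z}(y)$. Recall that $\mathrm{St}$ vanishes outside the semisimple elements, equals $q^\nu$ on $\mathsf Z$, and takes values $\pm q^i$ with $0\le i<\nu$ on the other semisimple elements [Ca, 6.5.9]. A second interpolation, by polynomials without constant term, gives
$$1_{\mathsf D_0}(x)\,1_{\mathsf Z}(y)\in\mathcal S,\qquad 1_{\mathsf D_1}(x)\,1_{\mathsf Z}(y)\in\mathcal S.\tag{7}$$
Here $\mathsf D_0=\mathsf Z\cap\mathsf G^+$, and $\mathsf D_1$ is the set of non-central semisimple elements of $\mathsf G^+$.

### 5.3. Counting representations

Let $Y=\operatorname{Spec}A$, $B$ and $b_i$ be as in (4). Fix a root $\alpha$, with coroot $\alpha^\vee$ and root homomorphism $x_\alpha$. Put
$$\Lambda=\widetilde G(\mathbb Z[1/2]),\qquad \Gamma=\langle\Lambda,\alpha^\vee(b_1),\dots,\alpha^\vee(b_n)\rangle\subseteq\widetilde G(B).$$
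These groups are finitely generated. Let $\pi\colon\widetilde G\to H$ be the projection.

**Lemma 5.2.** *There are non-central elements $\sigma_1,\dots,\sigma_m\in\Lambda$, lying in the split maximal torus, such that $(\vartheta,y)\mapsto\vartheta\circ\pi\circ\mathrm{ev}_y$ is a bijection*
$$\operatorname{Aut}(H)(\mathbb C)\times Y(\mathbb C)\longrightarrow\{\rho\in\operatorname{Hom}(\Gamma,H(\mathbb C)):\rho(\sigma_j)\ne1\text{ for all }j\}.$$

*Proof.* Write $\widetilde G=\prod\widetilde G_j$ as a product of almost simple groups, and accordingly $\Lambda=\prod\Lambda_j$. Each $\Lambda_j$ is an $S$-arithmetic group of $S$-rank at least two. By superrigidity, every finite-dimensional complex representation of $\Lambda_j$ agrees with an algebraic representation of $\widetilde G_j$ on a subgroup of finite index ([Ma, Ch. VIII]; see [Se] for $\mathrm{SL}_2$). Applied to induced representations, this also shows that subgroups of finite index have finite abelianization.

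By Jordan's theorem, a finite image of $\Lambda_j$ in $H(\mathbb C)$ has an abelian subgroup of bounded index. Since $\Lambda_j$ has finitely many subgroups of each index, these finite images have bounded order. Let $\sigma_j$ be a positive power of $\alpha_j^\vee(2)$, for a root $\alpha_j$ of $\widetilde G_j$, which is trivial in all of them.

Now suppose that $\rho(\sigma_j)\ne1$ for all $j$. On a normal subgroup $\Lambda'\subseteq\Lambda$ of finite index, $\rho$ agrees with an algebraic homomorphism $\phi\colon\widetilde G\to H$. This homomorphism is non-trivial on each factor, so $\phi=\vartheta\circ\pi$ for a unique automorphism $\vartheta$. For $\lambda\in\Lambda$, the element $\phi(\lambda)^{-1}\rho(\lambda)$ centralizes the Zariski dense group $\phi(\Lambda')$, so it is trivial. After composing with $\vartheta^{-1}$, we have $\rho|_\Lambda=\pi$.

Each $\rho(\alpha^\vee(b_i))$ commutes with a dense subgroup of the maximal torus of $H$, and so lies in that torus. Let $\hat a_i$ be the value of $\alpha$ on it. As in (3),
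$$\rho\big(x_\alpha(F(b_1^2,\dots,b_n^2))\big)=\pi\big(x_\alpha(F(\hat a))\big)$$
for every integral Laurent polynomial $F$. Hence $b_i^2\mapsto\hat a_i$ defines a unique point $y\in Y(\mathbb C)$. The maps $\rho$ and $\pi\circ\mathrm{ev}_y$ agree on $\Lambda$ and on $x_\alpha(B)$, which generate $\Gamma$ by (4) and (5). ∎

Choose a surjection $F_k\to\Gamma$, lifts $\tilde\sigma_j\in F_k$ of the $\sigma_j$, and elements $\gamma_1,\dots,\gamma_l$ of the kernel which cut out $\operatorname{Hom}(\Gamma,H(\mathbb C))$. Let $\mathcal Y\subseteq H^k$ be defined by the conditions $\gamma_i=1$ and $\tilde\sigma_j\ne1$. By Lemma 5.2, the morphism $\operatorname{Aut}(H)\times Y\to\mathcal Y$ is a piecewise isomorphism over $\mathbb Q$. With $\operatorname{Spec}B$ as a model of $Y$, it is thus bijective on $\mathbb F_q$-points for large $p$.

Take a framed link $\eta$ in $M=\#^k(S^1\times S^2)$ representing the $\gamma_i$ and the $\tilde\sigma_j$. In (1), insert the first function of (7) along the former components and the second function along the latter. The result is the number $\mathcal N(q)$ of homomorphisms $\pi_1M_\eta\to\mathsf G$ which send

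- all the meridians into $\mathsf Z$,
- the longitudes representing the $\gamma_i$ into $\mathsf D_0$,
- the longitudes representing the $\tilde\sigma_j$ into $\mathsf D_1$.

By multilinearity, $\mathcal N(q)$ is a combination of counts of representations of closed 3-manifolds, for admissible $q$.

The projection to $H(\mathbb F_q)$ of such a homomorphism is a point of $\mathcal Y(\mathbb F_q)$. Conversely, let a point of $\mathcal Y(\mathbb F_q)$ correspond to $(\vartheta,y)$. Since $\operatorname{Aut}(H)=\operatorname{Aut}(\widetilde G)$, it has a lift $\rho_0$ which factors through $\vartheta\circ\mathrm{ev}_y\colon\Gamma\to\widetilde G(\mathbb F_q)$. For large $p$, this lift satisfies the three conditions.

The other lifts are the products $\rho_0\varepsilon$ with $\varepsilon\colon H_1(M_\eta)\to\mathsf Z$. Such a lift satisfies the conditions exactly when $\varepsilon$ sends every longitude into $\mathsf Z\cap\mathsf G^+$. For admissible $q$, this intersection is the whole centre of the derived group of $G$. So the allowed $\varepsilon$ are the $\mathbb F_q$-points of a fixed diagonalizable group, and their number is $h(q-1)^d$ for fixed integers $h\geq1$ and $d\ge0$. Therefore
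$$\mathcal N(q)=h\,(q-1)^d\,|\operatorname{Out}H|\,|H(\mathbb F_q)|\cdot|Y(\mathbb F_q)|.$$

The coefficient of $|Y(\mathbb F_q)|$ is a non-zero polynomial in $q$. Noetherian induction on $X_{\mathbb Q}$ now gives the first formula of Theorem C.

For the second, we use Katz's theorem [HRV, Appendix]: virtual varieties over a finitely generated subring of $\mathbb C$ with equal point counts over all finite fields receiving that ring have equal Deligne–Hodge polynomials. Clearing denominators and applying it over $\mathbb Z[1/N,e^{2\pi i/N}]$ completes the proof of Theorem C. ∎

## 6. Some consequences

### 6.1. Hodge structures of knots

**Corollary 6.1.** *Let $V$ be a simple Hodge structure occurring in the cohomology of a smooth projective variety over $\overline{\mathbb Q}$, and let $G=\mathrm{SL}_2$ or $\mathrm{PGL}_2$. There is a knot $K$ such that some Tate twist of $V$ has non-zero multiplicity in $[H_c^\bullet(\mathfrak X_G(K);\mathbb Q)]$. If $G=\mathrm{SL}_2$ and $V$ is not a Tate structure, the same holds for the character variety $\mathfrak X_G(K)/\!/G$.*

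*Proof.* The Grothendieck group of mixed Hodge structures is free over $\mathbb Z[q^{\pm1}]$, with a basis of simple structures taken up to Tate twist. Descend the given variety to a number field and regard it as a variety $X$ over $\mathbb Q$. By purity, the coefficient of $V$ in $[H^\bullet(X_{\mathbb C})]$ is non-zero. The first claim follows by clearing denominators in Theorem A.

Let $G=\mathrm{SL}_2$. The abelian representations of a knot group form a copy of $G$. The other reducible ones have a unique invariant line. The upper triangular representations form a piecewise vector bundle over the curve $\operatorname{Hom}(H_1,\mathbb C^*)=\mathbb C^*$. Hence the reducible locus has class in $\mathbb Z[q]$, and its image in the character variety is an affine line. The irreducible locus is a principal $\mathrm{PGL}_2$-bundle over its image. So the coefficients of a non-Tate $V$ for the two varieties differ by the factor $q^3-q$. ∎

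**Corollary 6.2.** *For every non-abelian connected reductive group $G$, the polynomials $e(\mathfrak X_G(M))$ of closed orientable 3-manifolds span $\mathbb Q(uv)[u+v]$ over $\mathbb Q(uv)$.*

*Proof.* These polynomials are symmetric in $u$ and $v$. Conversely, Theorem C applies to the powers of an elliptic curve over $\mathbb Q$, whose polynomials are $(1-u-v+uv)^k$. ∎

### 6.2. Concluding remarks

Every finitely presented group is the fundamental group of a closed orientable $n$-manifold when $n\ge4$. Hence the statements about closed manifolds hold in all dimensions $n\geq3$, without the condition on homology.

Two limitations should be noted. First, the knots in Theorem A are built by satellite operations, and we do not know whether hyperbolic knots suffice. Second, for general reductive groups we have proved universality only for point counts and Deligne–Hodge polynomials. To obtain it for virtual Hodge structures by this method, one would need to lift the identity (6) to mixed Hodge modules.
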